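\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\MH}{\mathcal H}
\newcommand{\ME}{\mathcal E}
\newcommand{\MZ}{\mathcal Z}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Optimal hypergraph encodings of toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
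Petrovi\'c, Thoma and Vladoiu showed that a positively graded toric ideal can be replaced by the toric ideal of a hypergraph without changing its distinguished bases or its minimal free resolution. Their edges grow with the entries of the matrix. We determine how large the edges have to be. Every positively graded toric ideal of height $c$ is encoded in this sense by a linear, $(c+2)$-partite, $(c+2)$-uniform hypergraph of polynomial size, and $c+2$ cannot be lowered. More precisely, the optimal edge size for a matrix and all its rescalings can be read off from the faces of its cone. In particular, no fixed edge size suffices for all toric ideals.
\end{abstract}
\maketitle

\section*{Introduction}

Toric ideals of graphs are very special, while toric ideals of hypergraphs are not special at all. Petrovi\'c, Thoma and Vladoiu \cite{PTV2} made this precise in two theorems, both based on their theory of bouquets \cite{PTV1}. By \cite[Theorem 3.2]{PTV2}, the Graver basis and the circuits of any integer matrix are encoded by a strongly robust hypergraph with edges of size at most $3$. This encoding loses the Markov bases, the Gr\"obner bases and the resolution. By \cite[Theorem 4.2]{PTV2}, a positively graded toric ideal has a second hypergraph encoding which keeps all of these. In that construction, however, some edges are at least as large as the largest entry of the matrix.

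The other universality results that we know of are those of De Loera and Onn \cite{DO1,DO2}, who represent bounded integer programs by three-way tables and deduce that Markov bases of such tables contain arbitrarily complicated elements. They do not preserve a Markov basis as a whole, or the resolution. Later work on bouquets \cite{KTV,CKM} identifies further invariants that depend only on the bouquet structure. It is therefore natural to ask whether the two theorems of \cite{PTV2} can be merged: can all the information be kept with edges of size $3$, and if not, which size is needed? We show that the answer to the first question is no, and we answer the second.

We call a hypergraph $\MH$ a \emph{stable encoding} of a matrix $A$ if $I_\MH$ arises from $I_A$ by substituting pairwise coprime nonconstant monomials for the variables (Definition~\ref{stable}). This is the relation established in \cite[Theorem 4.2]{PTV2}. It gives bijections between Graver bases, circuits, minimal Markov bases, indispensable binomials and reduced Gr\"obner bases, and it preserves the minimal free resolution. A hypergraph is \emph{$k$-partite} if its vertices can be colored with $k$ colors so that each edge has exactly one vertex of each color; it is then $k$-uniform. It is \emph{linear} if two edges share at most one vertex.

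For a nonzero face of the cone spanned by the columns of $A$, count how many of its columns must be discarded in order to reach a smaller face. Let $\tau(A)$ be the maximum of these numbers (Definition~\ref{tau}). It does not change under \emph{rescaling}, that is, multiplying the columns by positive integers. Our first main result says that it governs the edge size.

\smallskip
\noindent\textbf{Theorem 1} [Theorems \ref{upper} and \ref{lower}: The optimal edge size].
\textit{Let $I_A$ be a nonzero positively graded toric ideal and $k$ a positive integer. The following are equivalent:
\begin{enumerate}
\item[(a)] $k\geq\tau(A)+1$;
\item[(b)] $A$ and all its rescalings are stably encoded by linear $k$-partite hypergraphs;
\item[(c)] $A$ and all its rescalings are stably encoded by hypergraphs with edges of size at most $k$.
\end{enumerate}}
\smallskip

One always has $\tau(A)\le c+1$, where $c$ is the height of $I_A$. Thus the edge size can be bounded independently of the entries of $A$ and of the number of variables. The second main result adds that this bound is attained at polynomial cost, and that a much looser notion of encoding does not improve it.

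\smallskip
\noindent\textbf{Theorem 2} [Theorems \ref{polynomial} and \ref{loose}: The optimal edge size in height $c$].
\textit{Every positively graded toric ideal $I_A$ of height $c\ge1$ is stably encoded by a linear $(c+2)$-partite hypergraph whose size is polynomial in the binary size of $A$. Conversely, for each $c\geq 2$ there are infinitely many monomial curves $A$ of height $c$ with the following property: if $\MH$ is a hypergraph and some group isomorphism $\Ker_\ZZ(A)\to\Ker_\ZZ(\MH)$ maps the circuits onto the circuits and Markov bases to Markov bases, then $\MH$ has an edge with at least $c+2$ vertices.}
\smallskip

For comparison, the number of edges in \cite[Theorem 4.2]{PTV2} can be exponential in the binary size of $A$. We also show that the edges must grow linearly with $c$ even if, besides the height, one only wants to reproduce the multigraded Betti numbers, or only the number of reduced Gr\"obner bases (Proposition~\ref{numerical}).

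The first theorem of \cite{PTV2} becomes the special case of Lawrence liftings, for which $\tau\le 2$. We obtain it in a sharper form: the Graver basis and the circuits of an arbitrary integer matrix are encoded by a strongly robust partial Latin square of polynomial size (Corollary~\ref{latin}). This case is close to \cite{DO1}, where three-way tables with prescribed plane sums and forbidden entries play the role of $3$-partite hypergraphs. Binary expansions and cycles of complementary variables are both used there. Complementary variables create mixed bouquets, which in general change the Markov bases, and the main point of our construction is to avoid them.

Section~\ref{sec:stable} fixes the terminology. Section~\ref{sec:cyclic} introduces the building blocks, cyclic hypergraphs that produce many copies of a variable without ever producing its negative. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

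\section{Stable encodings and faces}\label{sec:stable}

Let $K$ be a field, $A\in\ZZ^{m\times n}$ and $L_A=\Ker_\ZZ(A)$. The toric ideal $I_A\subset K[x_1,\dots,x_n]$ is generated by the binomials $x^{u^+}-x^{u^-}$ with $u\in L_A$, and its height $c$ is the rank of $L_A$. We identify these binomials with the vectors $u$. A \emph{Markov basis} is a set of them that generates $I_A$; for the other bases see \cite{St}. The ideal is \emph{strongly robust} if its Graver basis is a minimal Markov basis.

The $i$-th \emph{Gale vector} $g_i\in L_A^*=\Hom(L_A,\ZZ)$ is the function $u\mapsto u_i$. The Gale vectors generate $L_A^*$, because $L_A$ is a direct summand of $\ZZ^n$. A \emph{covector} is an integer vector $w$ in the rational row space of $A$; equivalently, $\sum w_ig_i=0$. A \emph{cocircuit} is a nonzero covector of minimal support. Its support indexes a minimal dependent set of Gale vectors, and so has at most $c+1$ elements. We use two standard facts. The ideal $I_A$ is \emph{positively graded}, that is $L_A\cap\NN^n=\{0\}$, if and only if some covector has only positive entries. Every nonnegative covector is a nonnegative rational combination of nonnegative cocircuits. Hence, in the positively graded case, every index lies in the support of a nonnegative cocircuit.

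Hypergraphs are finite, their edges are nonempty and distinct, and vertices lying in no edge are discarded. We identify a hypergraph $\MH$ with its vertex-edge incidence matrix. Thus $y\in L_\MH$ means that $\sum_{e\ni v}y_e=0$ at every vertex $v$, and $I_\MH$ is positively graded.

\begin{Definition}\label{stable}
A matrix or hypergraph $D$, with columns indexed by a set $\ME$, is a \emph{stable encoding} of $A$ if there are a surjection $\pi\colon\ME\to[n]$ and positive integers $\lambda_e$ such that
\[
B(u)=(\lambda_eu_{\pi(e)})_{e\in\ME}
\]
maps $L_A$ onto $L_D$. We call $\pi(e)$ the \emph{type} and $\lambda_e$ the \emph{weight} of $e$.
\end{Definition}

This relation is transitive. In our constructions each type has a column of weight $1$. In the language of \cite{PTV1}, the fibers of $\pi$ are then free or non-mixed subbouquets, and $I_A$ is the subbouquet ideal. The next statement is essentially \cite[Theorems C and 3.11]{PTV1}; we include the short proof.

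\begin{Proposition}\label{transfer}
Let $I_A$ be positively graded and let $D$ be a stable encoding of $A$. Then $B$ induces bijections between the Graver bases, the circuits, the minimal Markov bases, the indispensable binomials and the reduced Gr\"obner bases of $A$ and $D$. The minimal free resolution of $I_D$ is obtained from that of $I_A$ by the substitution $\varphi(x_i)=\prod_{\pi(e)=i}y_e^{\lambda_e}$.
\end{Proposition}

\begin{proof}
The map $B$ preserves and reflects conformal sums and inclusions of supports, which settles Graver bases and circuits. The map $\varphi$ sends the binomial of $u$ to that of $B(u)$, so $I_D=\varphi(I_A)K[y]$. Moreover $K[y]$ is a free $K[x]$-module, with basis the monomials divisible by no $\varphi(x_i)$. Faithful flatness gives the claims on Markov bases, indispensable binomials and resolutions.

A term order on $K[y]$ pulls back to one on $K[x]$, and the monomial basis shows that $\ini(I_D)=\varphi(\ini(I_A))K[y]$. As $\varphi$ preserves and reflects divisibility, the reduced Gr\"obner bases correspond. Finally, every term order on $K[x]$ is such a pullback. Indeed, pick $e_i$ of type $i$ for each $i$, put $\lambda=\prod_i\lambda_{e_i}$, compare monomials $y^a$ through $\prod_i x_i^{\lambda a_{e_i}/\lambda_{e_i}}$, and break ties lexicographically.
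\end{proof}

Let $I_A$ be positively graded. A \emph{face} of $A$ is the zero set $F\subseteq[n]$ of a nonnegative covector. Equivalently, it indexes the columns on a face of the cone of $A$. We write $A_F$ for the corresponding submatrix. Its faces are the faces of $A$ contained in $F$.

\begin{Definition}\label{tau}
For a nonempty face $F$ put
\[
\delta(F)=\min\{|F\setminus F'| : F'\subsetneq F \text{ is a face}\},\qquad\text{and let}\qquad \tau(A)=\max_{F\ne\emptyset}\delta(F).
\]
Thus $\delta(F)$ is the least support size of a nonzero nonnegative covector of $A_F$.
\end{Definition}

By descending greedily one obtains a chain of faces
\begin{equation}\label{chain}
[n]=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_h=\emptyset,\qquad |F_{t-1}\setminus F_t|\le\tau(A).
\end{equation}
If $\tau(A)=1$, the chain yields $n$ independent covectors, so $I_A=0$. Each $A_F$ has a nonnegative cocircuit and a kernel of rank at most $c$. Therefore $2\le\tau(A)\le c+1$ whenever $I_A\neq0$.

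\begin{Example}\label{lawrence}
A \emph{monomial curve} $A=(a_1\ \cdots\ a_n)$, where the $a_i$ are positive with greatest common divisor $1$, has only the faces $\emptyset$ and $[n]$. Hence $\tau(A)=n=c+1$. At the other extreme, the Lawrence lifting $\Lambda(A)$ of any integer matrix $A$ has kernel $\{(u,-u):u\in L_A\}$. It has a nonnegative covector with support $\{i,n+i\}$ for each $i$. Restricting these to faces gives $\tau(\Lambda(A))\le2$.
\end{Example}

\section{Cyclic hypergraphs and staircase matrices}\label{sec:cyclic}

In this section and the next, $s\ge2$ and $k=s+1$. We first construct $s$-uniform hypergraphs whose equations force many edges to carry the same value. Each of their edges has room for one more vertex. In the second subsection we use this room to impose further equations.

\subsection{Cyclic hypergraphs}

Put $b_j=j+skj^2$ for $1\le j\le s$. For a prime $p>b_s+1$, let $\MZ(p)$ be the hypergraph with vertex set $\ZZ/skp\ZZ$ and edges
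\[
E_l=\{l+b_1,\dots,l+b_s\},\qquad l\in\ZZ/skp\ZZ .
\]
The \emph{color} of a vertex $v$ is $v\bmod k$, and the \emph{type} of $E_l$ is $l\bmod s$.

\begin{Lemma}\label{cyclic}
The hypergraph $\MZ(p)$ has the following properties.
\begin{enumerate}
\item It is linear, and every vertex lies in exactly one edge of each type.
\item Every edge has one vertex of each color but one. Edges missing the same color are disjoint, and exactly $p$ edges have a given type and a given missing color.
\item If $y\in\QQ^{skp}$ and $\sum_{E_l\ni v}y_l$ does not depend on $v$, then $y_l$ depends only on the type of $E_l$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $l\ne l'$. A common vertex of $E_l$ and $E_{l'}$ corresponds to a pair $i\neq j$ with $l'-l\equiv b_i-b_j$. Since $2b_s<skp$, this congruence determines the integer $b_i-b_j=(i-j)(1+sk(i+j))$. Its residue modulo $sk$ determines $i-j$, and then $i+j$ is determined too. So there is at most one such pair. The vertex $v$ lies in the edges $E_{v-b_j}$, whose types $v-j$ are all the residues modulo $s$.

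(2) The colors in $E_l$ are $l+1,\dots,l+s$, so the missing color is $l\bmod k$. If two distinct edges meet, then $l'-l\equiv i-j\not\equiv0\pmod k$. The count follows from $\gcd(s,k)=1$.

(3) After subtracting a constant from $y$ we may assume that $\sum_jy_{v-b_j}=0$ for all $v$. Write $y_l=\sum_\zeta\gamma_\zeta\zeta^{-l}$, summing over the complex roots of $\zeta^{skp}=1$. Then $\gamma_\zeta P(\zeta)=0$ for all $\zeta$, where $P(t)=\sum_jt^{b_j}$. If $p$ divides the order of $\zeta$, then $\zeta$ has degree at least $p-1>\deg P$ over $\QQ$, so $P(\zeta)\neq0$. Otherwise $\zeta^{sk}=1$ and $P(\zeta)=\zeta+\dots+\zeta^s$, which vanishes only if $\zeta^s=1$. Hence $y$ has period $s$.
\end{proof}

\subsection{Staircase matrices}

\begin{Definition}
An \emph{$s$-staircase} is a nonnegative integer matrix $D=(d_{ri})$ with $qs$ columns and at least $q$ rows, whose columns are divided into blocks $T_1,\dots,T_q$ of size $s$ so that for every $r\le q$
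\[
d_{ri}=1\ \text{ if } i\in T_r,\qquad d_{ri}=0\ \text{ if } i\in T_{r+1}\cup\dots\cup T_q.
\]
There is no condition on the rows $r>q$. The staircase is \emph{shallow} if, for some $q_0\le q$, each row $r\le q_0$ is supported on $T_r$, and each row $r$ with $q_0<r\le q$ is supported on $T_1\cup\dots\cup T_{q_0}\cup T_r$.
\end{Definition}

\begin{Theorem}\label{staircase}
Every $s$-staircase $D$ is stably encoded, with all weights equal to $1$, by a linear $k$-partite hypergraph $\MH$. If $D$ is shallow, the size of $\MH$ is bounded by a polynomial in $k$, the number of rows of $D$ and the largest entry of $D$.
\end{Theorem}

\begin{proof}
The edges will have types, which are column indices. All but at most $k$ vertices will have \emph{levels}, which are row indices. We arrange that
\begin{equation}\label{incidence}
\text{a vertex of level $r$ lies in exactly $d_{ri}$ edges of type $i$, for all $i$.}
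\end{equation}

\textbf{Step 1: the pieces.} For $r\le q$ take a copy $\MZ_r$ of $\MZ(p_r)$, with primes $p_r$ chosen below, and identify its $s$ types with the elements of $T_r$. For each $i\in T_r$ take also
\[
\nu_i=k\sum_{r<t\le q}p_td_{ti}
\]
\emph{extra edges} of type $i$, each consisting of $k$ new vertices, one of each color. The vertices of $\MZ_r$ and of these extra edges have level $r$. For each row $r>q$ take a single new vertex of level $r$ and color $0$. The number of vertices of level $r$ is thus $n_r=skp_r+k\sum_{i\in T_r}\nu_i$ for $r\le q$, and $n_r=1$ for $r>q$.

So far no vertex has more incidences than \eqref{incidence} prescribes. Incidences with types in $T_r$ are missing only at vertices of level greater than $r$ and at the vertices of the extra edges of level $r$. Their number is
\[
R_r=\sum_{i\in T_r}\Big(k(s-1)\nu_i+\sum_{t>r}n_td_{ti}\Big),
\]
which depends only on $p_{r+1},\dots,p_q$. For $r=q,q-1,\dots,1$ we let $p_r$ be the least prime greater than $\max(R_r,b_s+1)$.

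\textbf{Step 2: completing the edges.} For each missing incidence between a vertex $v$ and a type $i\in T_r$, add $v$ to an edge of $\MZ_r$ that has type $i$ and misses the color of $v$. By Lemma~\ref{cyclic}(2) and the choice of $p_r$, we can use a different edge each time. Now \eqref{incidence} holds. Finally, for each color $\chi$ take a new vertex $\infty_\chi$ of that color, and add it to all edges that still miss $\chi$. The resulting hypergraph $\MH$ is $k$-partite.

Each edge of $\MZ_r$ has received exactly one vertex, and that vertex lies outside $\MZ_1,\dots,\MZ_r$. The extra edges are unchanged and pairwise disjoint. An edge of $\MZ_r$ can meet an extra edge, or an edge of $\MZ_t$ with $t>r$, only in its added vertex. Two edges of $\MZ_r$ had at most one common vertex, and if they received the same vertex then they were disjoint, by Lemma~\ref{cyclic}(2). Hence $\MH$ is linear.

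\textbf{Step 3: the kernel.} Let $u\in L_D$ and put $y_e=u_{\pi(e)}$, where $\pi(e)$ is the type of $e$. By \eqref{incidence}, $y$ satisfies the equation at every vertex that has a level. The number of edges of type $i\in T_r$ is $kp_r+\nu_i=k\sum_{t\le q}p_td_{ti}$, so
\[
\sum_ey_e=k\sum_{t\le q}p_t(Du)_t=0.
\]
The equations at the vertices of color $\chi$ add up to $\sum_ey_e=0$. Therefore the equation at $\infty_\chi$ holds as well, and $y\in L_\MH$.

Conversely, let $y\in L_\MH$. We show by induction on $r$ that, for $i\in T_r$, the vector $y$ takes a single value $u_i$ on the edges of type $i$. At each vertex of $\MZ_r$, the edges not coming from $\MZ_r$ contribute the same amount $\sum_{i\in T_1\cup\dots\cup T_{r-1}}d_{ri}u_i$. By Lemma~\ref{cyclic}(3), $y$ takes a single value $u_i$ on the edges of $\MZ_r$ of type $i$, and then $\sum_id_{ri}u_i=0$. If $e$ is an extra edge of type $i\in T_r$, the equation at any of its vertices is this same equation with $y_e$ in place of $u_i$. So $y_e=u_i$, and the induction is complete. Every level occurs, so \eqref{incidence} gives $u\in L_D$.

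\textbf{Step 4: the size.} Let $D$ be shallow. For $q_0<r\le q$ we have $\nu_i=0$ on $T_r$, and only rows $t>q$ contribute to $R_r$. By Bertrand's postulate, $p_r$ and $n_r$ are polynomially bounded. For $r\le q_0$ only rows $t>q_0$ contribute to $\nu_i$ and $R_r$, so the same conclusion follows.
\end{proof}

\section{Uniform hypergraphs encode all toric ideals}\label{sec:upper}

It remains to encode a given matrix by a staircase. The difficulty is that new unknowns may enter a staircase only with coefficient $1$, and only $s$ at a time. The following example shows how we get around this.

\begin{Example}
Let $A=(3\ 4\ 5)$ and $s=3$. Consider the following equations, each shown next to the values that its unknowns are meant to take for $u\in L_A$:
\[
\begin{array}{ll}
Y_1+Y_2+Y_3=0, & 3u_1+4u_2+5u_3,\\
(z_1+z_1'+z_1'')+Y_2+Y_3=0,\qquad & (u_1+u_1+u_1)+4u_2+5u_3,\\
Y_1+(z_2+z_2'+z_2'')+Y_3=0, & 3u_1+(u_2+u_2+2u_2)+5u_3,\\
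Y_1+Y_2+(z_3+z_3'+z_3'')=0, & 3u_1+4u_2+(u_3+u_3+3u_3).
\end{array}
\]
Each equation has three new unknowns. The intended values are enforced by further equations, such as $Y_1-3z_1=0$. These become nonnegative after adding a multiple of the sum of the four equations above. We obtain a $3$-staircase, and hence a linear $4$-partite hypergraph, that stably encodes $A$.
\end{Example}

In general, a \emph{label} is an expression $\lambda u_i$ with $\lambda$ a positive integer. A \emph{labeled system} for $A$ is a list of homogeneous linear equations with nonnegative integer coefficients, together with a label for each unknown, such that:
\begin{enumerate}
\item[(i)] each equation contains exactly $s$ unknowns that do not occur earlier, all with coefficient $1$;
\item[(ii)] substituting the labels turns each equation into one that holds on $L_A$;
\item[(iii)] for each $i\in[n]$ some unknown $z_i$ has the label $u_i$.
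\end{enumerate}
The labels define a map $B$ as in Definition~\ref{stable}. The lattice $B(L_A)$ is the set of integer solutions of
\begin{equation}\label{checks}
Az=0,\qquad Y=\lambda z_i\ \text{ for each unknown $Y$ with label $\lambda u_i$}.
\end{equation}
The sum of all equations of the labeled system has only positive coefficients. Add to each equation of \eqref{checks}, or of any equivalent integer system, the least nonnegative integer multiple of this sum that makes its coefficients nonnegative, and append the results to the labeled system. This \emph{completion} is an $s$-staircase with kernel $B(L_A)$, so it stably encodes $A$.

We need one more operation. Consider a sum $\sum_{i\in S}w_iu_i$ with $1\le|S|\le s$ and all $w_i\ge2s$. By detaching $s-|S|$ summands $u_i$ from one of its terms, we write it as a sum of exactly $s$ labels. We call this a \emph{splitting}. For each $i\in S$ it contains a label $\mu u_i$ with $\mu>w_i-s$.

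\begin{Theorem}\label{upper}
Let $I_A\neq 0$ be positively graded and let $k\ge\tau(A)+1$. Then $A$ is stably encoded by a linear $k$-partite hypergraph.
\end{Theorem}

\begin{proof}
We have $s=k-1\ge\tau(A)\ge2$. By Theorem~\ref{staircase} it is enough to find a labeled system. Take a chain \eqref{chain} and put $S_t=F_{t-1}\setminus F_t$. Let $w_t$ be a nonnegative covector with zero set $F_t$, scaled so that its nonzero entries are at least $2s$.

We treat $t=1,\dots,h$ in turn, assuming that $z_i$ has been introduced for all $i\notin F_{t-1}$. Label new unknowns $Y_1,\dots,Y_s$ by a splitting of $\sum_{i\in S_t}w_{ti}u_i$, and append the equation
\begin{equation}\label{step}
Y_1+\dots+Y_s+\sum_{i\notin F_{t-1}}w_{ti}z_i=0.
\end{equation}
For each $i\in S_t$, some $Y_j$ has a label $\mu u_i$ with $\mu>s$. Append the equation obtained from \eqref{step} by replacing this $Y_j$ with the sum of $s$ new unknowns labeled
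\[
u_i,\ \dots,\ u_i,\ (\mu-s+1)u_i,
\]
and let $z_i$ be the first of them. All these equations satisfy (i), and substituting the labels turns each into $w_t\cdot u=0$. Since the sets $S_t$ cover $[n]$, condition (iii) holds at the end.
\end{proof}

We claim no polynomial bound in Theorem~\ref{upper}, because the primes $p_r$ may grow at every step of the chain. The following hypothesis avoids this growth. The \emph{binary size} of $A=(a_{ij})$ is $\sum_{i,j}(1+\log_2(1+|a_{ij}|))$.

\begin{Theorem}\label{polynomial}
Let $k\ge3$, and suppose that each index lies in the support of a nonnegative covector of $A$ with at most $k-1$ nonzero entries. Then $A$ is stably encoded by a linear $k$-partite hypergraph whose size is polynomial in $k$ and the binary size of $A$. In particular, this holds with $k=c+2$ for every positively graded toric ideal of height $c\ge1$.
\end{Theorem}

\begin{proof}
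Let $\alpha$ be the largest absolute value of an entry of $A$. For each $t\in[n]$ there is a primitive nonnegative cocircuit with at most $s$ nonzero entries whose support contains $t$. By Cramer's rule its entries are bounded by the largest absolute value of a minor of $A$, so they have polynomial binary size. Let $w_t$ be this cocircuit multiplied by $2s+\alpha$.

For each $t$, label $s$ new unknowns by a splitting of $w_t\cdot u$, and write down the equation saying that their sum is zero. For each $i$, let $\mu_iu_i$ be the largest multiple of $u_i$ among these labels, so that $\mu_i>s+\alpha$. Fix an unknown with this label, and let $J_i\geq 0$ be the largest $j$ with $(s-1)2^j<\mu_i$. For $0\le j\le J_i$, append a copy of the equation of that unknown, in which the unknown is replaced with the sum of $s$ new unknowns labeled
\[
2^ju_i,\ \dots,\ 2^ju_i,\ (\mu_i-(s-1)2^j)u_i.
\]
Call the first of them $z_{ij}$, and put $z_i=z_{i0}$. This is a labeled system with coefficients $0$ and $1$, and its number $q$ of equations is polynomially bounded. Its completions are shallow, with $q_0=n$.

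Since $\mu_i\le(s-1)2^{J_i+1}$, every integer $\lambda$ with $|\lambda|\le\mu_i$ can be written as $\sum_{j\le J_i}\epsilon_j2^j$ with integers $|\epsilon_j|\le2s$. This applies to the entries in column $i$ of $A$ and to all labels $\lambda u_i$. In \eqref{checks}, replace the corresponding terms $\lambda z_i$ by $\sum_j\epsilon_jz_{ij}$, and add the equations $z_{i,j+1}=2z_{ij}$ for $j<J_i$. The new system is equivalent to \eqref{checks}, and its coefficients have absolute value at most $2s+1$. The resulting completion has polynomially many rows and entries at most $(2s+1)(q+1)$. Now Theorem~\ref{staircase} applies. The last assertion holds because cocircuits have at most $c+1$ nonzero entries.
\end{proof}

A linear $3$-partite hypergraph is the same as the set of (row, column, symbol) triples of a partial Latin square. We obtain the following form of \cite[Theorem 3.2]{PTV2}.

\begin{Corollary}\label{latin}
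For every integer matrix $A$ there is a partial Latin square $\MH$, of size polynomial in the binary size of $A$, such that $I_\MH$ is strongly robust and there is an isomorphism $L_A\to L_\MH$ that matches the Graver bases, matches the circuits, and does not decrease the $1$-norm.
\end{Corollary}

\begin{proof}
The map $u\mapsto(u,-u)$ matches the Graver bases and the circuits of $A$ and $\Lambda(A)$, and $I_{\Lambda(A)}$ is strongly robust \cite[Theorem 7.1]{St}. By Example~\ref{lawrence}, Theorem~\ref{polynomial} applies to $\Lambda(A)$ with $k=3$. Conclude by Proposition~\ref{transfer}; the claim on norms is clear from the form of $B$.
\end{proof}

\section{Large edges are unavoidable}\label{sec:lower}

We first prove that Theorem~\ref{upper} is sharp for every cone, and then relax the notion of encoding.

\subsection{Stable encodings}

A hypergraph of height $c$ with $N$ edges has at least $N-c$ vertices, so large vertex degrees force large edges. In the borderline case, where degrees and edge sizes can be equal, a determinant estimate takes over.

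\begin{Lemma}\label{count}
Let $\MH$ have $N$ edges, all of size at most $k$, and let $I_\MH$ have height $c$. Suppose that every nonzero nonnegative covector of $\MH$ has at least $\delta$ nonzero entries, where $\delta\ge k$.
\begin{enumerate}
\item We have $(\delta-k)N\le\delta c$.
\item Let $X$ be a set of edges whose Gale vectors are positive multiples of one nonzero vector. Then the $g_e$ with $e\notin X$ generate a subgroup of index at most $2^{\delta c/2}$ in $L_\MH^*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a set $W$ of $N-c$ vertices whose rows form a basis of the row space. The row of a vertex $v$ is a nonnegative covector, so its degree $d_v$ is at least $\delta$. Counting incidences gives
\begin{equation}\label{excess}
0\le\sum_{v\in W}(d_v-\delta)\le kN-\delta(N-c)=\delta c-(\delta-k)N,
\end{equation}
which proves (1).

Suppose that $v$ lies in $\xi_v\ge1$ edges of $X$. In the relation $\sum_{e\ni v}g_e=0$ these edges can be merged into a single positive term. Hence $d_v-\xi_v+1\ge\delta$, that is, $\xi_v-1\le d_v-\delta$.

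The entries of a kernel vector on $X$ all have the same sign. As $I_\MH$ is positively graded, no nonzero kernel vector is supported on $X$. So there is a nonsingular square submatrix $M$ with columns $X$ and rows $W'\subseteq W$. By Hadamard's inequality and \eqref{excess},
\[
|\det M|\le\prod_{v\in W'}\sqrt{\xi_v}\le\prod_{v\in W'}2^{(\xi_v-1)/2}\le2^{\delta c/2}.
\]
The group $L_\MH^*/\langle g_e:e\notin X\rangle$ is generated by the $g_e$ with $e\in X$, and in it they satisfy the relations given by the rows of $M$. Its order is therefore at most $|\det M|$.
\end{proof}

\begin{Theorem}\label{lower}
Let $I_A\ne0$ be positively graded of height $c$, put $\tau=\tau(A)$, and let $F$ be a face with $\delta(F)=\tau$. Let $i\in F$.
\begin{enumerate}
\item If $A$ has a stable encoding with edges of size less than $\tau$, then $L_{A_F}$ belongs to a finite list of lattices that depends only on $c$.
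\item If $A$ has a stable encoding with edges of size at most $\tau$, then $A_F$ has a covector $w$ with $1\le w_i\le2^{\tau c/2}$.
\item For every sufficiently large integer $p$, the matrix obtained from $A$ by multiplying column $i$ by $p$ has no stable encoding with edges of size at most $\tau$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\MH$ stably encode $A$, and let $\MH_F$ consist of the edges with type in $F$. The vector $B(u)$ is supported on these edges exactly when $u$ is supported on $F$. So $\MH_F$ stably encodes $A_F$, and its height is at most $c$. Identify the two kernels, and write $g_j$ for the Gale vectors of $A_F$; then $g_e=\lambda_eg_{\pi(e)}$. Collecting terms by type turns a nonzero nonnegative covector of $\MH_F$ into one of $A_F$ without enlarging the support. Thus, in (1) and (2), Lemma~\ref{count} applies to $\MH_F$ with $\delta=\tau$. Since $\tau\ge2$, no $g_j$ is zero.

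(1) By Lemma~\ref{count}(1), $\MH_F$ has at most $c(c+1)$ edges, so there are finitely many possibilities for its kernel. Each weight $\lambda_e$ divides the nonzero vector $g_e$. Hence there are finitely many possibilities for the types and weights, and these data determine $L_{A_F}$.

(2) Apply Lemma~\ref{count}(2) to the set $X$ of edges of type $i$. The subgroup generated by the $g_j$ with $j\neq i$ contains all $g_e$ with $e\notin X$, so its index $\iota$ is at most $2^{\tau c/2}$. It contains $\iota g_i$, and this gives a covector with $w_i=\iota$.

(3) Fix $u\in L_{A_F}$ with $u_i\neq0$. The rescaled matrix $A'$ has the same height and the same faces as $A$. The vector with entries $u_i$ and $pu_j$ for $j\neq i$ lies in $L_{A'_F}$. So $p$ divides $w_iu_i$ for every covector $w$ of $A'_F$. If $p>2^{\tau c/2}|u_i|$, the conclusion of (2) fails for $A'$.
\end{proof}

This completes the proof of Theorem 1. Indeed, (a) implies (b) by Theorem~\ref{upper}, (b) trivially implies (c), and (c) implies (a) by Theorem~\ref{lower}(3). The covectors of a monomial curve are the integer multiples of its only row, so we also obtain the following.

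\begin{Corollary}\label{curves}
Let $c\geq 1$, and let $A=(a_1\ \cdots\ a_{c+1})$ be a monomial curve with $\max_i a_i>2^{c(c+1)/2}$. The least $k$ for which $A$ has a stable encoding with edges of size at most $k$ is $c+2$.
\end{Corollary}

\subsection{Weaker encodings}

One might hope to do better with a correspondence that does not come from a substitution. To exclude this, we construct curves whose Markov bases and circuits remember the Gale vectors. For a monomial curve $A$ and a nonempty proper subset $S\subset[n]$, put $f_S(u)=\sum_{i\in S}a_iu_i$.

Our examples come from Laplacians of complete directed graphs. The Markov bases of such lattices are known from chip-firing, see \cite{MS,BM,OP}; we repeat the short argument.

\begin{Lemma}\label{generic}
Let $c\ge2$ and $n=c+1$. There are monomial curves $A=(a_1\ \cdots\ a_n)$ with $a_n$ arbitrarily large, whose Gale vectors are primitive in $L_A^*$, and which have a Markov basis $\MM$ such that $f_S(u)\ne0$ for all $u\in\MM$ and all nonempty proper $S\subset[n]$.
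\end{Lemma}

\begin{proof}
Consider real $n\times n$ matrices $Q$ with zero row sums and negative off-diagonal entries, and denote the rows by $q_1,\dots,q_n$. If $z_i$ is a maximal entry of $z$, then $q_i\cdot z\ge0$, with equality only for constant $z$. So $Q$ has rank $c$. By the Perron--Frobenius theorem, its left kernel is spanned by a positive vector $a$. Write $\mathbf 1_J$ for the indicator vector of $J\subseteq[n]$, and call $Q$ \emph{good} if
\[
\sum_{i\in S}a_i\,(q_i\cdot\mathbf 1_J)\neq0\quad\text{for all nonempty proper } S,J\subset[n].
\]
This condition is open, and it is not affected by multiplying rows by positive numbers.

Good integer matrices exist. Take positive integers $\omega_1,\dots,\omega_n$ whose sum $P$ is prime, and let the $i$-th row be $v_i=P\mathbf 1_{\{i\}}-\omega$. Then $a=\omega$, and the displayed sum equals $P\,\omega(S\cap J)-\omega(S)\omega(J)$, where $\omega(S)=\sum_{i\in S}\omega_i$. This is not divisible by $P$.

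We now perturb this matrix so that its rows generate $\Gamma=\{q\in\ZZ^n:\sum_jq_j=0\}$. Any $c$ of the $v_i$ are independent. Choose a basis $h_1,\dots,h_c$ of $\Gamma$ with $v_i\in\langle h_1,\dots,h_i\rangle$ for $i\le c$. For a large integer $N$ put
\[
q_i=Nv_i+h_{i+1}\ \ (i<c),\qquad q_c=v_c,\qquad q_n=N\iota v_n+h_1,
\]
where $\iota$ is the index of $\langle q_1,\dots,q_c\rangle$ in $\Gamma$, which is finite for large $N$. The direction of $q_i$ tends to that of $v_i$, so $Q$ is good for large $N$. The group generated by the rows contains $\iota v_n$, hence $h_1$, and then successively $h_2,\dots,h_c$. Divide each row by the greatest common divisor of its entries. The rows still generate $\Gamma$, and $Q$ is still good.

Let $A=a$ be the primitive positive integer vector in the left kernel. Then $a_n$ is the index of $\langle q_1,\dots,q_c\rangle$ in $\Gamma$. The row $q_1=Nv_1+h_2$ was already primitive, and its length tends to infinity with $N$. The other rows have length at least $1$, and the directions of $q_1,\dots,q_c$ tend to independent directions. Hence $a_n\to\infty$.

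Since the rows generate the dual $\Gamma$ of $\ZZ^n/\ZZ\mathbf 1_{[n]}$, the map $z\mapsto Qz$ identifies this quotient with a direct summand of $\ZZ^n$ of rank $c$. That summand is orthogonal to $a$, so it is $L_A$. The Gale vectors are the $q_i$, which are primitive.

Let $\MM$ consist of the vectors $Q\mathbf 1_J$ with $J$ nonempty and proper. As $Q$ is good, no $f_S$ vanishes on an element of $\MM$. To see that $\MM$ is a Markov basis, let $x$ and $x+Qz$ lie in $\NN^n$, with $z\in\ZZ^n$ not constant. Let $J$ be the set of positions where $z$ is maximal, and put $x'=x+Q(z-\mathbf 1_J)$. For $i\in J$ the $i$-th entry of $z-\mathbf 1_J$ is still maximal, so $x'_i\ge x_i\ge0$. For $i\notin J$ we have $q_i\cdot\mathbf 1_J<0$, so $x_i'>(x+Qz)_i\ge0$. By induction on $\max z-\min z$, the moves in $\MM$ connect $x+Qz$ to $x$ inside $\NN^n$.
\end{proof}

\begin{Theorem}\label{loose}
Let $A$ be as in Lemma~\ref{generic}, with $a_n>2^{c(c+1)/2}$. Let $\MH$ be a hypergraph, and suppose that some group isomorphism $L_A\to L_\MH$ maps the circuits onto the circuits and Markov bases to Markov bases. Then $\MH$ has an edge with at least $c+2$ vertices.
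\end{Theorem}

\begin{proof}
Delete the edges with zero Gale vector, and identify $L_\MH$ with $L_A$. The circuits span the $\binom n2$ lines $\ell_{ij}$, where $\ell_{ij}$ consists of the rational kernel vectors of $A$ supported on $\{i,j\}$.

\textbf{Step 1: each $g_e$ is proportional to some $f_S$.} Write $g_e(u)=\sum_it_ia_iu_i$ with $t_i\in\QQ$. This form vanishes on $\ell_{ij}$ if and only if $t_i=t_j$. If the $t_i$ take $\rho$ distinct values, these lines span a space of dimension $n-\rho$. On the other hand, $\Ker g_e$ is the kernel of $\MH$ with $e$ deleted, so it is spanned by circuits, and it has rank $n-2$. Thus $\rho=2$, and the claim follows from $\sum_i a_iu_i=0$. Consequently every element of $\MM$ has full support as a vector of $L_\MH$.

\textbf{Step 2: nonzero nonnegative covectors of $\MH$ have at least $c+1$ nonzero entries.} Suppose that such a covector $w$ has support $Y$ with $|Y|\le c$. The $g_e$ with $e\in Y$ are dependent, so they all vanish on some nonzero $z\in L_\MH$. As $\MM$ generates $I_\MH$, there is $y\in\pm\MM\subset L_\MH$ with $y^+\le z^+$. Then $y_e\le0$ for $e\in Y$, and $w\cdot y=0$ forces $y_e=0$ on $Y$. This contradicts Step 1.

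\textbf{Step 3: each $g_e$ is an integer multiple of a Gale vector of $A$.} The edge $e$ lies in the support $Y$ of a nonnegative cocircuit. By Step 2, $|Y|=c+1$, and any $c$ of the Gale vectors in $Y$ are independent. For each pair of edges in $Y$, the other $c-1$ Gale vectors vanish on exactly one line. This line is spanned by a circuit, and the Gale vectors of the pair do not vanish on it. We obtain $\binom n2$ distinct lines, hence all the $\ell_{ij}$, and $g_e$ is nonzero on exactly $n-1$ of them. But $f_S$ is nonzero on exactly $|S|(n-|S|)$ of them. So $|S|\in\{1,n-1\}$, and $g_e$ is proportional to some $g_i$. The factor is an integer because $g_i$ is primitive.

Let $X$ be the set of edges whose Gale vector is proportional to $g_n$. By Step 2 and $c\geq 2$, the factors all have the same sign. By Step 3, the remaining Gale vectors lie in $\langle g_1,\dots,g_c\rangle$, which has index $a_n$. If all edges had size at most $c+1$, then Lemma~\ref{count}(2) with $\delta=c+1$ would give $a_n\le2^{c(c+1)/2}$, a contradiction.
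\end{proof}

Finally we drop the isomorphism altogether. For distinct primes $p_0,\dots,p_c$, the toric ideal $(x_0^{p_0}-x_i^{p_i}:1\le i\le c)$ has height $c$, has all its minimal generators in one multidegree, and has exactly $c+1$ initial monomial ideals. Together with the height, either of the last two properties already forces large edges.

\begin{Proposition}\label{numerical}
Let $I_\MH$ have height $c\ge1$. Suppose that all its minimal generators have the same degree in the grading by the incidence matrix, or that it has exactly $c+1$ initial monomial ideals. Then $\MH$ has an edge with more than $(c+1)/2$ vertices.
\end{Proposition}

\begin{proof}
Delete the edges with zero Gale vector. We claim that the Gale vectors lie on $c+1$ rays, any $c$ of which are independent.

In the first case, let $m_0,\dots,m_\mu$ be the exponent vectors of all monomials of the common degree. Their supports are disjoint, since cancelling a common factor would give a nonzero element of $I_\MH$ of smaller degree. Their differences generate $L_\MH$. So $\mu=c$ and $L_\MH=\{\sum t_jm_j: t_j\in\ZZ,\ \sum t_j=0\}$. Each Gale vector is a positive multiple of one of the forms $t_j$, as claimed.

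In the second case we use that the Gr\"obner fan, viewed in $L_\MH^*\otimes\RR$, is the normal fan of a $c$-dimensional polytope whose vertices correspond to the initial monomial ideals \cite[Chapters 2 and 7]{St}. This polytope is a simplex, so it suffices to show that each $g_e$ spans a ray of the fan. Let $J$ be the ideal of leading forms of $I_\MH$ with respect to the degree in $y_e$. It is homogeneous for every weight $\omega$ in the relatively open cone containing $g_e$. The elements of $J$ not involving $y_e$ form the toric ideal of $\Ker g_e$, which contains no monomial. So $\omega$ vanishes on $\Ker g_e$ and is proportional to $g_e$. This proves the claim.

The rays divide the edges into $c+1$ classes, and the relation $\sum_{e\ni v}g_e=0$ shows that each vertex lies in an edge of every class. Since the edges are distinct, at most one class consists of a single edge. Hence there are $N\ge2c+1$ edges and at least $N-c>N/2$ vertices. Each vertex has degree at least $c+1$, so the average edge size exceeds $(c+1)/2$.
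\end{proof}

\begin{Remark}
All weights in \cite[Theorem 4.2]{PTV2} equal $1$, and no bound in terms of the height is possible under that restriction. Indeed, suppose that a hypergraph with $N$ edges encodes the curve $(a_1\ a_2)$ with all weights $1$. At each vertex the numbers of edges of the two types form a nonzero covector, so the degree is at least $a_1+a_2$. There are at least $N-1\ge N/2$ vertices, so some edge has at least $(a_1+a_2)/2$ of them.
\end{Remark}

\begin{Remark}
For an individual matrix $A$, Theorems~\ref{upper} and~\ref{lower} show that the least edge size of a stable encoding is $\tau(A)$ or $\tau(A)+1$, unless all faces attaining $\tau(A)$ come from a finite list depending on the height. Theorem~\ref{lower}(2) gives a sufficient condition for the larger value, but we do not have a necessary and sufficient one. We also do not know whether the total Betti numbers of a toric ideal, with all gradings forgotten, can always be realized with edges of bounded size.
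\end{Remark}

\end{document}
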